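\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\allowdisplaybreaks
\title{Critical Mass and Condensation in Chemotaxis--Consumption
Systems with Degenerate Motility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
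We determine the critical mass of the system $u_t=\Delta(uw)$,
$w_t=D\Delta w-uw$ with zero population flux and boundary nutrient value
$b$. On any smooth bounded domain it equals
$m_c=D\int(\max\tau-\tau)^{-1}$, where $\tau$ is the torsion function.
Solutions are global in every dimension, and those of mass $m$ obey a common
eventual bound if and only if $m<m_c$. At any mass, blow-up can occur only
at maximum points of $\tau$. In a ball of radius $R$, with $D/b$ above a
dimensional constant, a radial solution is bounded if and only if $m<m_c$,
and it then converges exponentially. In three dimensions $m_c=24\pi DR$, and
every radial population of larger mass converges to
$6D|x|^{-2}+(m-m_c)\delta_0$, the excess concentrating at scale $1/t$.
In dimensions one and two, we prove eventual bounds at every mass and every
diffusivity for a general class of motilities.
\end{abstract}

\section{Introduction}\label{sec:intro}
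We study the large-data dynamics of
\begin{equation}\label{eq:model}
 u_t=\Delta(u\phi(w)),\qquad w_t=D\Delta w-uw,\qquad
 \partial_\nu(u\phi(w))=0,\quad w|_{\partial\Omega}=b>0,
\end{equation}
in a bounded domain $\Omega\subset\R^n$. A population $u$, whose mass
$m=\int_\Omega u$ is conserved, consumes a nutrient $w$ that enters through
the boundary. The motility $\phi$ is nondecreasing and vanishes at zero.
A crowded region therefore loses its nutrient and slows down the individuals
inside it. The basic question is whether the boundary supply can balance
this feedback.

For the prototype $\phi(s)=s$, a positive equilibrium has the form
\begin{equation}\label{eq:steady}
 W=b-\frac ZD\,\tau,\qquad U=\frac ZW,
\end{equation}
where $Z>0$ is a constant, $-\Delta\tau=1$, and $\tau|_{\partial\Omega}=0$.
Put $\tau_*=\max\tau$. As $Z$ increases to $Z_c=Db/\tau_*$, the minimum of
$W$ falls to zero and the mass increases to
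\begin{equation}\label{eq:mc}
 m_c=D\int_\Omega\frac{\dd x}{\tau_*-\tau(x)}.
\end{equation}
This number is infinite for $n\le2$. For $n\ge3$ it is finite when the
maxima of $\tau$ are nondegenerate. We show that it governs the evolution.

The closest earlier work is that of Cheng, Lai, and Song \cite{CLS}. For
$n\le3$ and a structural class of motilities, they prove exponential
stability of the steady state under small perturbations when $D$ is large.
Their hypotheses imply $m\le D|\Omega|/(2\tau_*)$, which is $m_c/6$ in a
three-dimensional ball. Stability of spiky states for a related model on a
half-cylinder is treated in \cite{CXX}; see \cite{LW} for a survey of
consumption systems. Under homogeneous Neumann conditions, Winkler obtained
global classical solutions for degenerate motilities on convex domains with
$n\le2$ \cite{WinMax}, and weak solutions in higher dimensions
\cite{WinDeg}. For the flux $\nabla u-u\nabla w$, Shi, Wang, and Yang
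\cite{SWY} recently proved global smoothness of the Neumann problem in every
dimension.

Blow-up in consumption systems has been found for radial
parabolic--elliptic models whose diffusivity decays at high density
\cite{WW,AW,AKK}; see also \cite{WinCrit}. The conditions there concern a
diffusion exponent and the boundary value. A critical mass for infinite-time
blow-up is known for local sensing with signal \emph{production} in the
plane \cite{FJ1,FJ2,JW}, where the Keller--Segel free energy is available.
To our knowledge, neither a critical mass nor an unbounded solution was
known for \eqref{eq:model}.

\begin{theorem}[Informal main theorem]
Let $\phi(s)=s$. In every dimension, and for all $b$ and $D$, the solutions
of mass $m$ share an eventual bound exactly when $m<m_c$. In a
three-dimensional ball with $D/b$ above an absolute constant, every radial
solution converges. Its limit is the positive steady state if $m<m_c$.
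Otherwise it is the singular steady state plus a point mass $m-m_c$ at the
center.
\end{theorem}

Theorems~\ref{thm:main} and \ref{thm:ball} give the full statements, and
Theorem~\ref{thm:plane} treats general motilities for $n\le2$. The picture
resembles Bose--Einstein condensation: the diffuse population saturates, and
all additional mass collects at a point. The argument has three parts.

\smallskip\noindent\textbf{(i) Dispersal from averaged nutrient.}
Regularity is controlled by the maximum of the Neumann potential of $u$.
A barrier built from $\int w\dd t$ contracts this maximum whenever the
\emph{time average} of $w$ is bounded below. No pointwise lower bound for
the motility is needed.

\smallskip\noindent\textbf{(ii) The cost of starvation.}
Long time averages of $w$ are close to the profiles \eqref{eq:steady}.
The duality identity shows that if such an average nearly vanishes
somewhere, then either $m\ge m_c$ or the $H^{-1}$ norm of $u$ decreases.
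This step gives the exact constant.

\smallskip\noindent\textbf{(iii) An $H^{-2}$ energy.}
If $w=W$ on the boundary and $v=\log(w/W)$, then
\[
 \int(w-W)\Big(\frac{\Delta w}w-\frac{\Delta W}W\Big)
 =-\int W|\nabla v|^2-\int(e^v-1-v)\Delta W ,
\]
which is nonpositive for subharmonic $W$. This sign suggests measuring the
population in $H^{-2}$. In three dimensions that space contains Dirac
masses, so a single energy covers both relaxation and condensation.

\smallskip
Several tools come from earlier work. Comparing the signal with a potential
of $u$ is the method of Fujie and Jiang \cite{FJ1,FJ2}. Using H\"older
continuity of that potential to gain regularity follows Bouton,
Desvillettes, and Dietert \cite{BDD}. The $H^{-1}$ identity is used in
\cite{TW,CLS}, and a Riccati inequality for the integral of $\log w$ appears
in \cite{WinMax}. The identity in (iii) is a relative of the one used by
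Brezis and Oswald \cite{BO}, whose multiplier is $w^2-W^2$.

\begin{remark}[Main difficulties]
The two equations carry different boundary conditions, so the $H^{-2}$
identity contains a boundary term of no definite sign. For radial solutions
we remove it with a nonlinear multiplier. The resulting error must be
absorbed with constants independent of the mass, although the reference
nutrient may vanish and the solution may be far from equilibrium.
\end{remark}

The results are stated in Section~\ref{sec:main}.
Sections~\ref{sec:steady}--\ref{sec:critical} concern general domains, and
Sections~\ref{sec:energy}--\ref{sec:limit} concern the ball. Two regularity
lemmas are proved in Appendix~\ref{app}.

\section{Assumptions and main results}\label{sec:main}
Let $\Omega\subset\R^n$, $n\ge1$, be bounded, connected, and smooth, and let
$b,D,m>0$. We write $\|\cdot\|_p$ for the $L^p$ norm and $\av f$ for the
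spatial mean. Set $\rho=m/|\Omega|$ and $\Sigma=\{\tau=\tau_*\}$.

\begin{assumption}[Motility]\label{ass}
The function $\phi\in C([0,\infty))\cap C^\infty((0,\infty))$ vanishes at
zero, is positive elsewhere, and satisfies $0\le s\phi'(s)\le\phi(s)$ on
$(0,b]$.
\end{assumption}

These are the smooth members of the class in \cite{CLS}. Both $\phi$ and
$s/\phi(s)$ are nondecreasing on $(0,b]$. We fix $p=2n$ and take initial
data in
\[
 X_m=\Big\{(u,w)\in W^{1,p}(\Omega)^2:\ u\ge0,\ \int_\Omega u=m,\
 0<w\le b,\ w|_{\partial\Omega}=b\Big\}.
\]
By Proposition~\ref{prop:global}, each such datum generates a unique global
classical solution. We call \eqref{eq:model} \emph{dissipative at mass $m$}
if there is a constant $K$ such that every solution with data in $X_m$
satisfies $u\le K$ and $w\ge1/K$ for all sufficiently large times.

\begin{theorem}[Critical mass]\label{thm:main}
Let $\phi(s)=s$, and define $m_c\in(0,\infty]$ by \eqref{eq:mc}.
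\begin{enumerate}
\item[(i)] If $m<m_c$, the system is dissipative at mass $m$.
\item[(ii)] If $m\ge m_c$, then for every $K$ some solution of mass $m$
satisfies $\liminf_{t\to\infty}\|u(t)\|_\infty>K$.
\item[(iii)] At any mass, each solution is bounded in $C^j(\mathcal K)$ for
$t\ge1$, for every $j$ and every compact
$\mathcal K\subset\overline\Omega\setminus\Sigma$.
\end{enumerate}
\end{theorem}

For an ellipsoid with $n\ge3$, formula \eqref{eq:mc} gives
$m_c=\frac n{n-2}D|\Omega|/\tau_*$. For a measure $\mu$ of total mass zero,
let $\|\mu\|_{H^{-2}}$ be the $L^2$ norm of its mean-zero Neumann potential.

\begin{theorem}[Global stability and condensation]\label{thm:ball}
There is a constant $C_0$, depending only on $n$, with the following
property. Let $\phi(s)=s$, $\Omega=B_R(0)$, and $D\ge C_0b$. Let $(u,w)$ be
any solution with radial data in $X_m$.
\begin{enumerate}
\item[(i)] If $m<m_c$, then $(u,w)$ converges exponentially in every
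$C^j(\overline\Omega)$ to the steady state of mass $m$.
\item[(ii)] If $m\ge m_c$, then $\sup_{t>0}\|u(t)\|_\infty=\infty$.
\item[(iii)] Let $n=3$ and $m\ge m_c=24\pi DR$, and put
\[
 \cU=\frac{6D}{|x|^2}+(m-m_c)\delta_0,\qquad W=\frac{b|x|^2}{R^2}.
\]
Then $u(t)\to\cU$ weakly as measures, $(u,w)$ converges smoothly away from
the origin, and
\begin{equation}\label{eq:rate}
 \|u(t)-\cU\|_{H^{-2}}+\|w(t)-W\|_2\le Ct^{-1/2}.
\end{equation}
If $m>m_c$, then for large $t$ and all $0<L\le Rt$,
\begin{gather}
 \|u(t)-\cU\|_{H^{-2}}\ge ct^{-1/2},\qquad \|u(t)\|_\infty\ge ct^3,
 \label{eq:lower}\\
 m-m_c-CL^{-1/2}\le\int_{|x|<L/t}u(x,t)\dd x\le CL.\label{eq:scale}
\end{gather}
\end{enumerate}
The constants $c,C>0$ may depend on the solution.
\end{theorem}

By \eqref{eq:scale}, the condensate has radius of exact order $1/t$.

\begin{theorem}[No critical mass in low dimensions]\label{thm:plane}
Let $n\le2$ and let $\phi$ satisfy Assumption~\ref{ass}. Then
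\eqref{eq:model} is dissipative at every mass, for all $b,D>0$.
\end{theorem}

\begin{remark}[Scope]
Theorems~\ref{thm:main} and \ref{thm:plane} need no symmetry and no
condition on $b$ or $D$. They do not assert convergence, and
Theorem~\ref{thm:main}(ii) does not assert that a single orbit is unbounded.
We prove these stronger conclusions only for radial solutions with
$D\ge C_0b$. That condition restricts neither the mass nor the size of the
data. We do not know whether it can be removed.
\end{remark}

\section{Steady states and global solutions}\label{sec:steady}
In Sections~\ref{sec:steady}--\ref{sec:critical}, Assumption~\ref{ass} is in
force and constants may depend on $\Omega,\phi,b,D,m$.

\begin{proposition}[Steady states]\label{prop:steady}
For $\phi(s)=s$, the set $X_m$ contains a steady state if and only if
$m<m_c$. It is unique and has the form \eqref{eq:steady}.
\end{proposition}

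\begin{proof}
The product $UW$ is harmonic with zero normal derivative, so it is a
constant $Z>0$. Then $D\Delta W=Z$, which gives \eqref{eq:steady}.
Positivity of $W$ means $Z<Z_c$. On $(0,Z_c)$ the mass
$\int Z/(b-Z\tau/D)$ is continuous and strictly increasing. Its range is
$(0,m_c)$ by monotone convergence.
\end{proof}

The diffusion matrix of \eqref{eq:model} is triangular with positive
diagonal. By Amann's theory \cite[Sections~14--15]{Amann}, each datum in
$X_m$ generates a unique maximal solution that is continuous in $W^{1,p}$,
is smooth on $\overline\Omega$ for positive times, and depends continuously
on the datum. Its existence time is infinite unless it leaves every compact
subset of $X_m$ in finite time. The constraints defining $X_m$ persist by
the maximum principle and conservation of mass.

Write
\[
 a=\phi(w),\qquad z=au,\qquad g_b=b/\phi(b),\qquad c_1=\rho\phi(b).
\]
Then $w\le g_ba$ and $\av z\le c_1$. Let $\cG_D$ be the Dirichlet Green
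operator of $-\Delta$. Let $\cG$ be the Neumann Green operator, with a
constant added to its mean-zero kernel to make that kernel nonnegative.
Both operators are bounded on $L^1$, and both kernels obey the crude bound
$C|x-y|^{-n}$. The potential $P=\cG u\ge0$ satisfies
\begin{equation}\label{eq:P}
 -\Delta P=u-\rho,\qquad \partial_\nu P=0,\qquad \|P\|_1=C,\qquad
 P_t=\av z-z\le c_1 .
\end{equation}
Let $\lambda_1$ be the first Dirichlet eigenvalue of $-\Delta$.

\begin{lemma}[Nutrient lower bound]\label{lem:lower}
At every point and every time of existence,
\[
 \log\frac bw\le\frac2DP+C+Ce^{-D\lambda_1t}\Big\|\log\frac b{w_0}\Big\|_\infty .
\]
\end{lemma}

\begin{proof}
Since $\phi(0)=0$, there is $K>0$ with $\phi(s)\le D/2+Ks$ on $[0,b]$.
The function $\Lambda(s)=\frac D2\log(b/s)+K(s-b)$ is convex. Hence
\[
 (\partial_t-D\Delta)\Lambda(w)\le-uw\Lambda'(w)=u(D/2-Kw)\le Du-z .
\]
By \eqref{eq:P}, $(\partial_t-D\Delta)(\Lambda(w)-P-\rho\tau)\le0$. The
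function in parentheses is nonpositive on the boundary and initially at most
$\frac D2\log(b/w_0)$. Compare it with the Dirichlet heat flow of this
initial value.
\end{proof}

\begin{lemma}[Smoothing]\label{lem:smooth}
Let $\cO'\Subset\cO\Subset\Omega$ be open sets, possibly empty, and let
$0<s\le\min\{1,t\}$. If $P\le L$ and $w\ge1/L$ on
$(\overline\Omega\setminus\cO')\times[t-s,t]$, then for every $j$,
\[
 \|(u,w)(t)\|_{C^j(\overline\Omega\setminus\cO)}\le C(j,L,s,\cO,\cO').
\]
\end{lemma}

The proof is in Appendix~\ref{app:smooth}. Since $P$ grows at most
linearly, the two lemmas have the following consequence.

\begin{proposition}[Global solutions]\label{prop:global}
All solutions with data in $X_m$ are global. For $0<s<T$, their $C^j$ norms
on $[s,T]$ are bounded in terms of $j,s,T,\|u_0\|_\infty$, and $\min w_0$.
\end{proposition}

\section{The potential on long time intervals}\label{sec:potential}
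Fix $t_0\ge1$ and $T\ge1$. A bar denotes the time average over
$[t_0,t_0+T]$. Put $P_0=P(t_0)$, $P_T=P(t_0+T)$, and
$\bar Z=\av{\bar z}\in[0,c_1]$. Averaging the equations gives
\begin{equation}\label{eq:avg}
 \bar z=\bar Z+\frac{P_0-P_T}T,\qquad
 D\Delta\bar w=\overline{uw}+\frac{w(t_0+T)-w(t_0)}T .
\end{equation}

\subsection{Dispersal}
\begin{lemma}\label{lem:disp}
For $\eta,L>0$ there is $\kappa\in(0,1)$, independent of the solution and of
$t_0,T$, with the following property. Suppose $\partial_\nu\bar w\le L$ on
$\partial\Omega$. For a smooth function $0\le\xi\le1$, set
\[
 P^\sharp=\cG(\xi u(t_0)),\qquad P^\flat=P_0-P^\sharp,\qquad
 A^\sharp=\max P^\sharp .
\]
Then at every point $x$ with $\bar w(x)\ge\eta$,
\[
 P_T(x)\le P^\flat(x)+(1-\kappa)A^\sharp+C(A^\sharp)^{1-1/p}+c_1T .
\]
\end{lemma}

\begin{proof}
Let $\mathcal L=\partial_t-a\Delta+a$ and
\[
 Y=P^\sharp-\int_{t_0}^tz=P-P^\flat-\int_{t_0}^t\av z .
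\]
Since $\Delta P^\flat\le\rho$, we have $\Delta Y\ge-u$. Also $Y_t=-au$ and
$Y\le P^\sharp$. Thus $\mathcal LY\le aP^\sharp=\mathcal LH$, where $H\ge0$
solves $H-\Delta H=P^\sharp$, $\partial_\nu H=0$. Elliptic regularity and
interpolation with the $L^1$ bound give
$\|H\|_\infty\le C\|P^\sharp\|_p\le C(A^\sharp)^{1-1/p}$.

To build the barrier, put $V=T^{-1}\int_{t_0}^tw$. The nutrient equation and
the inequality $\partial_\nu w\ge0$ give
\[
 0\le V\le b,\qquad V_t\le g_ba,\qquad \Delta V\ge-b/D,\qquad
 \partial_\nu V\le L .
\]
By the Hopf lemma, $\omega=-\frac\eta2e^{-\lambda\tau}$ satisfies
$\partial_\nu\omega\le-L$ for a large fixed $\lambda$. For
$\Psi=1-\kappa_1(V+\omega)$ we obtain $\Psi(t_0)\ge1$,
$\partial_\nu\Psi\ge0$, and
\[
 \mathcal L\Psi\ge a\big[1-\kappa_1(g_b+b/D+\|\Delta\omega\|_\infty+b)\big]\ge0,
\]
provided $\kappa_1>0$ is small. The maximum principle yields
$Y\le H+A^\sharp\Psi$. At the final time, $\Psi\le1-\kappa_1\eta/2$ wherever
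$\bar w\ge\eta$. Take $\kappa=\kappa_1\eta/2$.
\end{proof}

\subsection{The cost of starvation}
Set
\[
 A(t)=\max P(t),\qquad I(t)=\frac12\|\nabla P(t)\|_2^2,\qquad
 \theta=1-\frac1{2p}.
\]
By \eqref{eq:P}, $I\le mA/2$ and $I'=m\av z-\int uz$. The Cauchy--Schwarz
inequality in time gives $\bar z^2\le\overline{uz}\,\bar a$, and therefore
\begin{equation}\label{eq:dual}
 \int_\Omega\frac{\bar z^2}{\bar a}\le m\bar Z+\frac{I(t_0)-I(t_0+T)}T .
\end{equation}
Suppose $A=A(t_0)\ge1$ and choose $T=A^\theta$. Both $P_0$ and $P_T$ have
$L^p$ norm at most $CA^{1-1/p}$. Since $uw\le g_bz$, \eqref{eq:avg} gives
\begin{equation}\label{eq:avgbounds}
 \|\bar z-\bar Z\|_p\le CA^{-1/(2p)},\qquad
 \|\bar w\|_{C^1}\le C\|\bar w\|_{W^{2,p}}\le C .
\end{equation}

\begin{lemma}\label{lem:alt}
Assume either that $\phi(s)=s$ and $m<m_c$, or that $n\le2$. There are
$\eta>0$ and $A_*\ge1$, independent of the solution, such that whenever
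$A(t_0)\ge A_*$ and $T=A(t_0)^\theta$,
\[
 I(t_0+T)\le I(t_0)-\eta T\qquad\text{or}\qquad\min\bar w\ge\eta .
\]
\end{lemma}

\begin{proof}
Otherwise there is a sequence of solutions and intervals with
$A_j\to\infty$ for which both alternatives fail with $\eta=1/j$. Along a
subsequence, $\bar z_j$ converges to a constant $Z$ in $L^p$ and almost
everywhere. Moreover,
\begin{equation}\label{eq:contra}
 \bar w_j(x_j)\to0\ \text{ for some }x_j\in\Omega,\qquad
 \limsup_j\int_\Omega\frac{\bar z_j^2}{\bar a_j}\le mZ .
\end{equation}

\emph{Linear motility.} By \eqref{eq:avg}, $\bar a_j=\bar w_j$ converges
uniformly to $b-Z\tau/D$. This limit has minimum zero, so $Z=Z_c$. Fatou's
lemma gives
\[
 mZ_c\ge\int_\Omega\frac{Z_c^2}{b-Z_c\tau/D}=m_cZ_c,
\]
contrary to $m<m_c$.

\emph{Dimensions one and two.} If $Z=0$, then \eqref{eq:avg} gives
$\bar w_j\to b$ uniformly. Hence $Z>0$. We replace $\phi$ by a comparable
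concave function. Define
\[
 \hat\phi(s)=\inf_{\sigma>0}\phi(\min\{\sigma,b\})(1+s/\sigma),
\]
and let $\tilde\phi(s)$ be the average of $\hat\phi(\lambda s)$ against a
smooth probability density supported in $1<\lambda<2$. Then $\tilde\phi$ is
smooth and concave. Assumption~\ref{ass} gives
$\phi\le\tilde\phi\le4\phi$ on $(0,b]$, and concavity gives
$s\tilde\phi'\le\tilde\phi$. It follows that
$(\partial_t-D\Delta)\tilde\phi(w)\ge-4z$. The averages
$f_j=\overline{\tilde\phi(w_j)}$ therefore satisfy
\[
 f_j\ge\bar a_j,\qquad D\Delta f_j\le4\bar z_j+C/T_j,\qquad
 f_j(x_j)\le\tilde\phi(\bar w_j(x_j))\to0 .
\]
By \eqref{eq:avgbounds}, some fixed radius $r_0>0$ has
$B_{r_0}(x_j)\subset\Omega$ for large $j$. Green's formula bounds the mean of
$f_j$ over $\partial B_r(x_j)$ by $2Zr^2/(nD)+o(1)$, uniformly for
$r\le r_0$. On $E_r=B_r(x_j)\setminus B_{r/2}(x_j)$, Cauchy--Schwarz now
gives
\[
 \liminf_j\int_{E_r}\frac{\bar z_j^2}{\bar a_j}
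 \ge\liminf_j\frac{(\int_{E_r}\bar z_j)^2}{\int_{E_r}f_j}
 \ge\frac{nDZ|E_r|}{2r^2}=cZr^{n-2}.
\]
Summing over sufficiently many radii $r=2^{-i}r_0$ contradicts
\eqref{eq:contra}.
\end{proof}

\section{Boundedness and the critical mass}\label{sec:critical}
\subsection{Proof of Theorems~\ref{thm:main}(i) and \ref{thm:plane}}
Take $\eta$ from Lemma~\ref{lem:alt} and put $\mathcal V=A+KI$, with
$K=(c_1+1)/\eta$. The functions $A$ and $I$ increase at rates at most $c_1$
and $mc_1$, and $A\le\mathcal V\le(1+Km/2)A$.

Let $A=A(t_0)\ge A_*$ and $T=A^\theta$. In the first alternative of
Lemma~\ref{lem:alt}, $\mathcal V$ decreases by at least $T$. In the second,
\eqref{eq:avgbounds} allows us to apply Lemma~\ref{lem:disp} with $\xi=1$:
\[
 \mathcal V(t_0+T)-\mathcal V(t_0)\le-\kappa A+CA^\theta\le-T,
\]
after increasing $A_*$.

Starting at time one, take a step of length $A^\theta$ when $A\ge A_*$ and a
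step of length one otherwise. A step of the first kind lowers $\mathcal V$
by at least one. A step of the second kind ends with $\mathcal V\le V_*$,
for a constant $V_*$ independent of the data. Thus $\mathcal V\le V_*$ at
all late endpoints. The late steps then have bounded length, so
$\limsup_{t\to\infty}A(t)\le C$ independently of the data.
Lemmas~\ref{lem:lower} and \ref{lem:smooth} give dissipativity.\qed

\subsection{Proof of Theorem~\ref{thm:main}(ii)}
We use the following theorem of Horn \cite{Horn}. Let
$K_0\subset K_1\subset K_2$ be nonempty convex subsets of a Banach space,
with $K_0,K_2$ compact and $K_1$ relatively open in $K_2$. Let $f$ be
continuous on $K_2$. If, for some $N$, one has $f^j(K_1)\subset K_2$ for
$1\le j<N$ and $f^j(K_1)\subset K_0$ for $N\le j<2N$, then $f$ has a fixed
point in $K_0$.

Let $S_t$ be the semiflow on $X_m$, and define the convex sets
\begin{align*}
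 \cO_L&=\{(u,w)\in X_m:\|u\|_\infty<L,\ \min w>1/L\},\\
 \cB_L&=\{(u,w)\in X_m:\|(u,w)\|_{W^{2,\infty}}\le L,\ \min w\ge1/L\}.
\end{align*}
The first is open in $X_m$. The second is compact and lies in $\cO_{2L}$.
By Proposition~\ref{prop:global}, $\bigcup_{s\le t\le T}S_t\cO_L$ lies in
some $\cB_{L'}$ whenever $0<s<T$.

Suppose that $\liminf\|u(t)\|_\infty\le K$ for all solutions of mass $m$.
By Lemma~\ref{lem:lower}, every orbit meets one fixed set $\cO_{L_0}$.
Choose $L_1$ with $S_1\cO_{L_0}\subset\cB_{L_1}$. Continuity and compactness
give a time $T_L$ such that every orbit starting in $\cB_L$ meets
$\cB_{L_1}$ during $[1,T_L]$. Applying this repeatedly with $L=L_1$, we find
$L_2$ such that $S_t\cB_{L_1}\subset\cB_{L_2}$ for all $t\ge1$. Hence
$S_t\cB_L\subset\cB_{L_2}$ for $t\ge T_L+1$.

Fix $s>0$. The sets $S_t\cO_{2L_2}$, $t\ge s$, all lie in one $\cB_{L_3}$
with $L_3\ge L_2$, and they lie in $\cB_{L_2}$ for large $t$. Horn's theorem
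applies to $f=S_s$ with $K_0=\cB_{L_2}$, $K_1=\cO_{2L_2}\cap\cB_{L_3}$, and
$K_2=\cB_{L_3}$. The resulting fixed points for $s=2^{-j}$ have a limit
point in $\cB_{L_2}$. It is fixed at all dyadic times and is therefore a
steady state. Proposition~\ref{prop:steady} gives $m<m_c$.\qed

\subsection{Proof of Theorem~\ref{thm:main}(iii)}
Fix $0<s_0<\tau_*/4$ and put $\chi=\min\{1,(\tau_*-\tau-s_0)_+/s_0\}$. This
Lipschitz function equals one near $\partial\Omega$. Since $s_0$ is
arbitrary, Lemmas~\ref{lem:lower} and \ref{lem:smooth} reduce the claim to
boundedness of $\chi^{2n}P$.

Suppose this fails. Take a sequence of points $(x,t)$ at which $\chi^{2n}P$
equals its maximum over $\overline\Omega\times[0,t]$, with values tending to
infinity. Put
\[
 \ell=\chi(x),\qquad A=P(x,t),\qquad T=A^\theta,\qquad t_0=t-T .
\]
Then $A\to\infty$, and eventually $\ell^{-n}\le A^{1/2}=o(T)$. Since $P$
grows at most linearly, $t_0\ge1$ eventually.

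Let $\lambda\in(0,1/2)$ be a constant to be chosen. In
Lemma~\ref{lem:disp}, take $\xi=1$ on $\{\chi\ge(1-\lambda/2)\ell\}$ and
$\xi=0$ on $\{\chi\le(1-\lambda)\ell\}$. The function $P^\sharp$ is
subharmonic in $\{\chi<(1-\lambda)\ell\}\Subset\Omega$ and is at most $P_0$
elsewhere. Consequently
\[
 A^\sharp\le(1-\lambda)^{-2n}A,\qquad\|P^\sharp\|_p=o(T).
\]
The support of $1-\xi$ has distance at least $c\lambda\ell$ from $x$ and at
least $c$ from $\partial\Omega$. Thus $P^\flat\le C(\lambda\ell)^{-n}$
within distance $c\lambda\ell/2$ of $x$, and $P^\flat\le C$ near
$\partial\Omega$. Using $\|P^\flat\|_1\le C$ and the kernel bound outside
these regions, and elliptic regularity for $\cG_DP^\sharp$, we get
\begin{equation}\label{eq:small}
 P^\flat(x)+\cG_DP_0(x)+\|\partial_\nu\cG_DP_0\|_{L^\infty(\partial\Omega)}=o(T).
\end{equation}
By \eqref{eq:avg},
\[
 D(b-\bar w)=\bar Z\tau+T^{-1}\cG_D\big(P_0-P_T+w(t)-w(t_0)\big).
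\]
The last term tends to zero in $L^1$ and $\bar w\ge0$, so
$\limsup\bar Z\le Z_c$. The same term is at most $T^{-1}\cG_D(P_0+b)$.
Hence \eqref{eq:small} gives, eventually,
\[
 \bar w(x)\ge\frac{bs_0}{2\tau_*},\qquad
 \partial_\nu\bar w\le\frac{Z_c}D\|\nabla\tau\|_\infty+1 .
\]
These bounds determine $\kappa$ in Lemma~\ref{lem:disp} independently of
$\lambda$. That lemma yields $A\le(1-\kappa)(1-\lambda)^{-2n}A+o(A)$, which
is false for small $\lambda$.\qed

\section{The radial potential energy}\label{sec:energy}
Let $\phi(s)=s$ and $\Omega=B_R(0)$, and let the solution be radial. In the
variables $x/R$, $bt/R^2$, $R^2u/D$, and $w/b$, the system on the unit ball
$B$ is
\[
 u_t=\Delta z,\qquad\eps w_t=\Delta w-z,\qquad z=uw,\qquad\eps=b/D,
\]
with $z_r=0$ and $w=1$ at $r=|x|=1$. We assume $\eps\le1/2$.
\emph{In this section, constants depend only on $n$.}

If $m<m_c$, let $Z$ be the steady value of $UW$ at mass $m$. Otherwise let
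$Z=2n$. In both cases put
\[
 W=1-\frac Z{2n}(1-r^2),\qquad U=\frac ZW,\qquad
 \cU=U+M\delta_0,\qquad M=(m-m_c)_+ .
\]
Then $\cU$ has mass $m$, $0<Z\le2n$, $r^2\le W\le1$, and $MW(0)=0$. Define
\[
 y=u-U,\quad\psi=w-W,\quad v=\log\frac wW,\quad q=\cG(u-\cU),\quad
 h=q-\eps(\psi-\av\psi),
\]
and the functions of time
\[
 \beta=h|_{r=1},\quad F=nw_r|_{r=1},\quad J=F-Z,\quad
 k=-\av{Wv},\quad G=\av{W|\nabla v|^2}.
\]
Since $w\le1$, we have $F\ge0$. Also $J=n\psi_r(1)=nv_r(1)$. When $W=r^2$ we
have $n\ge3$, and $v+2\log r$ is smooth. Thus $v\in H^1\cap W^{2,1}$ in all
cases, which justifies the integrations by parts below. The identity
$n\av{v^2}=-2\av{v\,x\cdot\nabla v}$ and the bound $|\psi|\le|v|$ give
\begin{equation}\label{eq:hardy}
 \av{\psi^2}\le\av{v^2}\le4G,\qquad k^2\le4G .
\end{equation}
Moreover, $k\ge\av{W\log W}\ge-1$.

If $n\ge4$ and $M>0$, then $h\notin L^2$. In that case $\av{h^2}$ stands for
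$\av{h(\cdot,t)^2-h(\cdot,1)^2}$, which is finite because $h\in L^1$ and
$h(\cdot,t)-h(\cdot,1)$ is bounded.

\subsection{Two identities}
Since $q_t=\av z-z$, the equations give
\begin{equation}\label{eq:hv}
 h_t=J-\Delta\psi,\qquad
 y=\Delta v+(2\nabla\log W+\nabla v)\cdot\nabla v-\eps v_t .
\end{equation}
On the boundary, $w_t=0$ and hence $\Delta w=u$. Therefore
\begin{equation}\label{eq:beta}
 \beta'=F-u(1,t)=J-y(1,t),\qquad\text{so that}\quad\beta'\le F .
\end{equation}
Green's formula and $\av q=0$ give $\av{(u-\cU)W}=Zq(1)$, that is,
\begin{equation}\label{eq:moment}
 \av{uW}=Z(1+\beta-\eps\av\psi).
\end{equation}
In particular, $\beta\ge-2$.

\begin{lemma}\label{lem:id}
For $t>0$,
\begin{align}
 \Big(\frac12\av{h^2}+\eps\av\psi\Big)'
 &=(1-\beta)F-Z\av{e^v}+\eps Z\av\psi-\eps\av{|\nabla\psi|^2}
   -\frac{Mw(0,t)}{|B|},\label{eq:id1}\\
 \eps k'&=-F-G+Z\big(1+\beta+\av v-\eps\av\psi\big).\label{eq:id2}
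\end{align}
\end{lemma}

\begin{proof}
We have $\av h=0$, $\psi(1)=0$, and $-\Delta h=u-\cU+\eps\Delta\psi$. Hence
\[
 \frac12\av{h^2}'=-\av{h\Delta\psi}
 =-\beta J+\av{(u-\cU)\psi}-\eps\av{|\nabla\psi|^2}.
\]
Expanding the middle term gives
\[
 \av{(u-\cU)\psi}=\av z-\av{uW}-Z\av{e^v}+Z-Mw(0,t)/|B| .
\]
Insert $\av z=F-\eps\av\psi'$ and \eqref{eq:moment} to obtain
\eqref{eq:id1}. Next multiply the second equation in \eqref{eq:hv} by $W$.
Since $\av{\nabla W\cdot\nabla v}=-Z\av v$, this gives
$\av{Wy}=J-Z\av v+G+\eps k'$. Now \eqref{eq:moment} yields \eqref{eq:id2}.
\end{proof}

From \eqref{eq:hardy}, \eqref{eq:id2}, and Young's inequality we also get
\begin{equation}\label{eq:riccati}
 \eps k'+F+\frac G2\le C(1+\beta_+),\qquad\frac G2\ge\frac{k^2}8 .
\end{equation}

\subsection{The energy inequality}
The flux $F$ in \eqref{eq:id1} can be cancelled by a multiple of
\eqref{eq:id2}. For $\beta\ge-2$, set
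\[
 \Phi(\beta)=\max\{1-\beta,\tfrac14e^{-\beta}\}.
\]
This positive function is $1$-Lipschitz. It equals $1-\beta$ exactly on an
interval $[-2,\beta_0]$ with $0<\beta_0<1$. Define
\begin{align*}
 \cE&=\frac12\av{h^2}+\eps\av\psi+\eps\Phi(\beta)k,\\
 \cD&=\Phi(\beta)\big(G+Z\min\{\beta^2,1\}\big)+(\beta-1)_+F .
\end{align*}

\begin{proposition}\label{prop:energy}
If $\eps$ is below a dimensional constant, then
$\cE'+c\cD\le\eps|k||\beta'|$ almost everywhere.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:id} gives
\[
 \cE'\le-(\Phi+\beta-1)F-\Phi G-\eps\av{|\nabla\psi|^2}+ZQ+\eps|k||\beta'|,
\]
where
\[
 Q=\Phi\beta+\av{\Phi\,(1+v)-e^v}+\eps(1-\Phi)\av\psi .
\]
Note that $\Phi+\beta-1\ge(\beta-1)_+$. For $\lambda>0$, maximizing in $v$
gives
\[
 \Phi\,(1+v)-\lambda e^v\le\Phi\log(\Phi/\lambda).
\]

If $\beta\le\beta_0$, take $\lambda=1$. Since
$\beta+\log(1-\beta)\le-c\beta^2$ on $[-2,\beta_0]$, the Poincar\'e and
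Young inequalities yield
\[
 ZQ\le-cZ\beta^2+\eps Z\beta\av\psi
 \le-(c-C\eps Z)Z\beta^2+\eps\av{|\nabla\psi|^2}.
\]
This suffices for small $\eps$, because $Z\le2n$. If $\beta>\beta_0$, then
$\Phi<1$ and $\psi\le w\le e^v$ give
$\eps(1-\Phi)\av\psi\le\frac12\av{e^v}$. Taking $\lambda=1/2$, we obtain
$Q\le\Phi(\beta+\log(2\Phi))=-\Phi\log2$.
\end{proof}

\subsection{Absorption of the boundary error}
The following estimate is proved in Appendix~\ref{app:trace}.

\begin{lemma}[Boundary traces]\label{lem:trace}
If $t_0\ge3$ and $\beta\le4$ on $[t_0-2,t_0+2]$, then
\[
 \int_{t_0}^{t_0+1}(J^2+|\beta'|^2)\le C\int_{t_0-1}^{t_0+2}G .
\]
\end{lemma}

Larger values of $\beta$ are controlled through $\Theta=(\beta-1)_+^2$.
By \eqref{eq:beta}, $\Theta'\le2\cD$. Since
$|\Theta'|=2(\Theta')_+-\Theta'$,
\begin{equation}\label{eq:TV}
 \int_s^t|\Theta'|\le\Theta(s)+4\int_s^t\cD .
\end{equation}

\begin{proposition}\label{prop:integrated}
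There is $\eps_0(n)>0$ such that for $\eps\le\eps_0$ and $3\le s\le t$,
\begin{equation}\label{eq:integrated}
 \cE(t)+c\int_s^t\cD\le\cE(s)
 +C\Big(\Theta(s-2)+\int_{s-2}^s\cD+\int_t^{t+2}\cD\Big).
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathcal I=[t_0,t_0+1]$ and $\mathcal I^*=[t_0-2,t_0+2]$, with
$t_0\ge3$. We claim that
\begin{equation}\label{eq:error}
 \int_{\mathcal I}|k||\beta'|\le C\int_{\mathcal I^*}(\cD+|\Theta'|).
\end{equation}
Put $\beta_*=\max_{\mathcal I^*}\beta$. If $\beta_*\le4$, then $G\le C\cD$
on $\mathcal I^*$, and the claim follows from \eqref{eq:hardy} and
Lemma~\ref{lem:trace}.

Let $\beta_*>4$. By \eqref{eq:riccati}, $\eps k'\le C\beta_*-k^2/8$ on
$\mathcal I^*$. Comparison with $\sqrt{8C\beta_*}+8\eps/(t-t_0+2)$, together
with $k\ge-1$, gives $|k|\le C\sqrt{\beta_*}$ on $\mathcal I$.
If $\beta\ge\beta_*/2$ throughout $\mathcal I^*$, then
$|\Theta'|\ge\frac12\beta_*|\beta'|$ and the claim follows. Otherwise
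\[
 \int_{\mathcal I^*}|\Theta'|\ge(\beta_*-1)^2-(\beta_*/2-1)^2\ge\beta_*^2/2 .
\]
Integrating \eqref{eq:riccati} gives $\int_{\mathcal I}F\le C\beta_*$. Since
$|\beta'|\le2F-\beta'$, the left side of \eqref{eq:error} is at most
$C\beta_*^{3/2}$. This proves the claim.

Cover $[s,t]$ by consecutive unit intervals. Proposition~\ref{prop:energy},
\eqref{eq:TV}, and \eqref{eq:error} give
\[
 \cE(t)+c\int_s^t\cD\le\cE(s)+C\eps\Big(\Theta(s-2)+\int_{s-2}^{t+2}\cD\Big).
\]
For small $\eps$, the integral over $[s,t]$ is absorbed on the left.
\end{proof}

\section{Convergence and the selected limit}\label{sec:limit}
We prove Theorem~\ref{thm:ball} with $C_0=1/\eps_0$. Constants may now
depend on the solution and on $\eps$. By \eqref{eq:moment} and conservation
of mass, $\beta$ is bounded. Hence $\cD\ge c(G+\beta^2)$. By
\eqref{eq:riccati}, $k$ and $\int_t^{t+2}\cD$ are bounded for $t\ge1$. If
$\av{h^2}$ is bounded below, \eqref{eq:integrated} therefore gives
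\begin{equation}\label{eq:tail}
 \cT(t):=\int_t^\infty\cD<\infty .
\end{equation}

\subsection{Unboundedness}
Let $m\ge m_c$ and suppose that $u$ is bounded. Then
$h(\cdot,t)-h(\cdot,1)$ is uniformly bounded, so \eqref{eq:tail} holds. On
the other hand, Lemma~\ref{lem:lower} gives $w\ge c>0$, and thus
$v\ge\log c-2\log r$. By \eqref{eq:hardy}, $G$ has a positive lower bound.
This contradicts \eqref{eq:tail} and proves (ii).

\subsection{Decay of the energy}
Assume that $m<m_c$ or $n=3$. Then $h\in L^2$ and \eqref{eq:tail} holds.
By \eqref{eq:TV}, $\Theta$ has a limit. The limit is zero because $\beta$ is
square integrable in time. Lemma~\ref{lem:trace} thus applies at all large
times, and
\[
 \beta(t)^2\le C\int_t^{t+1}(\beta^2+|\beta'|^2)\le C\cT(t-1)\to0 .
\]
We restrict attention to times so large that $\Theta=0$ and $\Phi=1-\beta$.
Then
\[
 \cE=\frac12\av{h^2}+\eps\mathcal H-\eps\beta k,\qquad
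 \mathcal H=\av\psi+k=\av{W(e^v-1-v)} .
\]
Since $w,W\le1$, we have
$\frac12\av{\psi^2}\le\mathcal H\le\frac12\av{v^2}$, and so
$|k|\le\mathcal H+\sqrt{2\mathcal H}$. With $E=\av{h^2}+\cD$, it follows for
large times that
\[
 c\av{h^2+\psi^2}-C\beta^2\le\cE\le CE .
\]
Using \eqref{eq:integrated}, first with $t\to\infty$ and then at a finite
$t\ge s$, we obtain
\begin{equation}\label{eq:two}
 \cT(s)\le CE(s)+C\int_{s-2}^s\cD,\qquad
 \av{h^2+\psi^2}(t)\le CE(s)+C\cT(s-2).
\end{equation}

\begin{lemma}\label{lem:coercive}
Put $d(t)=\cT(t-3)-\cT(t+3)$. For large $t$,
\[
 \int_t^{t+1}E\le Cd(t)^\gamma,\qquad
 \gamma=\begin{cases}1,&m<m_c,\\ 1/2,&n=3,\ m\ge m_c.\end{cases}
\]
\end{lemma}

\begin{proof}
We may assume $d=d(t)\le1$. By Lemma~\ref{lem:trace},
$\int_{t-1}^{t+2}(G+J^2)\le Cd$. Let $f=\cG h$ if $m<m_c$, and let
$f=\cG h-(\cG h)(0)$ otherwise. In both cases $\av{qh}=\av{fy}$. Since
$\av{h^2}=\av{qh}-\eps\av{\psi h}$,
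\begin{equation}\label{eq:hf}
 \av{h^2}\le2\av{fy}+4G .
\end{equation}
By \eqref{eq:hv}, $f_t=\psi-Jr^2/(2n)$ up to a function of time, which is
fixed by the normalization of $f$. Choose a time cutoff $0\le\vartheta\le1$
supported in $[t-1,t+2]$, equal to one on $[t,t+1]$, with
$|\vartheta'|\le C\sqrt\vartheta$. The second equation in \eqref{eq:hv}
gives
\begin{equation}\label{eq:test}
\begin{aligned}
 \int\vartheta\av{fy}={}&\int\vartheta\Big[f(1)J-\av{\nabla f\cdot\nabla v}
   +\av{f(2\nabla\log W+\nabla v)\cdot\nabla v}\Big]\\
 &+\eps\int\big[\vartheta\av{f_tv}+\vartheta'\av{fv}\big].
\end{aligned}
\end{equation}

\emph{Subcritical mass.} Here $W\ge c$, and $f$ is bounded by
Theorem~\ref{thm:main}(i). Also $|f(1)|+\|f\|_{H^1}\le C\|h\|_2$ and
$\|f_t\|_2\le C(\sqrt G+|J|)$. The right side of \eqref{eq:test} is thus at
most $C(\int\vartheta\av{h^2})^{1/2}d^{1/2}+Cd$. Now use \eqref{eq:hf} and
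Young's inequality.

\emph{The singular case.} Here $W=r^2$ and $n=3$. Radial integration gives
$|q_r|\le C/r^2$, then $|h|\le C/r$, and finally
\[
 |f_r|\le C,\qquad|f|\le Cr,\qquad|f_t|\le C(1+|J|).
\]
The spatial mean of the second equation in \eqref{eq:hv} reads
\[
 \av{|\nabla v|^2}=\av y-J-4\av{v_r/r}+\eps\av v' .
\]
Multiply by $\vartheta$ and integrate. Since $1/r\in L^2(B)$, $J\ge-Z$, and
$\av v^2\le4G$, we find $\int\vartheta\av{|\nabla v|^2}\le C$. Furthermore,
\[
 \av{|\nabla v|}\le CG^{1/2},\qquad
 \av{|f||\nabla v|^2}\le CG^{1/2}\av{|\nabla v|^2}^{1/2}.
\]
Every term on the right of \eqref{eq:test} is therefore at most $Cd^{1/2}$.
\end{proof}

Integrating the first inequality in \eqref{eq:two} over $s\in[t,t+1]$ gives
\begin{equation}\label{eq:recursion}
 \cT(t+3)\le C\big(\cT(t-3)-\cT(t+3)\big)^\gamma .
\end{equation}
For $\gamma=1$, $\cT$ decays exponentially. By Lemma~\ref{lem:coercive} and
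\eqref{eq:two}, so do $\|h\|_2$, $\|\psi\|_2$, and $\|q\|_2$.
Theorem~\ref{thm:main}(i) and Lemma~\ref{lem:smooth} bound all spatial
derivatives. Interpolation proves (i).

\subsection{Condensation}
Let $n=3$ and $m\ge m_c$. For large $j$, the numbers $a_j=\cT(6j)$ satisfy
$a_{j+1}^2\le C(a_j-a_{j+1})$. Treating the cases $a_{j+1}\ge a_j/2$ and
$a_{j+1}<a_j/2$ separately, we get $a_{j+1}^{-1}-a_j^{-1}\ge c$ as long as
$a_{j+1}>0$. Hence $\cT(t)\le C/t$.

Since $\int_{t/2}^{t-1}d\le6\cT(t/2-3)$, some $t'\in[t/2,t-1]$ has
$d(t')\le C/t^2$. Lemma~\ref{lem:coercive} gives $s\in[t',t'+1]$ with
$E(s)\le C/t$. The second inequality in \eqref{eq:two} now proves
\eqref{eq:rate}. Weak convergence follows because smooth functions with zero
normal derivative are dense in $C(\overline B)$. Smooth convergence away
from the origin follows from Theorem~\ref{thm:main}(iii) by interpolation.

Finally, let $M>0$. By \eqref{eq:P}, $P\le Ct$ for $t\ge1$, whereas
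$\cG\cU\ge M/(4\pi r)-C$. Thus $q\le-M/(8\pi r)$ for $r\le c/t$, which gives
$\|q\|_2^2\ge c/t$. The bound on $P(0,t)$ gives $\int u/|x|\le Ct$, and
hence the upper bound in \eqref{eq:scale}. For the lower bound, put
$\delta=L/t$. Take $\varphi\in C_c^\infty(B_\delta)$ with
$0\le\varphi\le1=\varphi(0)$ and $\|\Delta\varphi\|_2\le C\delta^{-1/2}$.
Then
\[
 \int_{B_\delta}u\ge\int\varphi\dd\cU-\|q\|_2\|\Delta\varphi\|_2
 \ge M-CL^{-1/2}.
\]
For a large fixed $L$, the ball $B_{L/t}$ contains mass at least $M/2$. This
gives $\|u(t)\|_\infty\ge ct^3$ and completes the proof of
Theorem~\ref{thm:ball}.\qed

\appendix
\section{Regularity details}\label{app}
\subsection{Proof of Lemma~\ref{lem:smooth}}\label{app:smooth}
Each step is performed on a slightly smaller cylinder than the previous one.
The function $Q=P-\int_{t-s}^{\,\cdot}\av z$ is bounded and solves
\[
 Q_t=a(\Delta Q-\rho),\qquad\partial_\nu Q=0,\qquad
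 \phi(1/L)\le a\le\phi(b).
\]
The Krylov--Safonov theorem \cite{KS} gives an interior H\"older bound for
bounded solutions of uniformly parabolic nondivergence equations with
bounded coefficients and source. Near $\partial\Omega$, we apply it to the
even reflection of $Q$ in normal coordinates. Thus $Q$ is bounded in
$C^{\alpha,\alpha/2}$ for some $\alpha\in(0,1)$.

Test $u=\rho-\Delta(Q-Q(x_0))$ with a nonnegative cutoff at scale $r$ around
$x_0$, chosen with zero normal derivative. Since $u\ge0$,
\[
 \int_{B_r(x_0)\cap\Omega}u\le Cr^{n-2+\alpha}.
\]
Let $\xi$ be a spatial cutoff supported where this bound holds. The Gaussian
upper bound for the Dirichlet heat kernel gives
\[
 \|e^{\sigma D\Delta}(\xi uw)\|_\infty\le C\sigma^{-1+\alpha/2},
 \qquad0<\sigma\le1 .
\]
By the semigroup property, a spatial derivative costs a further factor
$\sigma^{-1/2}$ and a time derivative a factor $\sigma^{-1}$. The Duhamel
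integral of $\xi uw$ is therefore bounded in $C^{\alpha,\alpha/2}$. Its sum
with $w$ is bounded, is caloric where $\xi=1$, and equals $b$ on
$\partial\Omega$. Hence $w$ and $a$ are bounded in $C^{\alpha,\alpha/2}$.

We now apply local Schauder estimates \cite{Lieberman} in parabolic H\"older
spaces. A $C^{j+\alpha}$ bound for $w$ gives a $C^{j+2+\alpha}$ bound for
$Q$, then a $C^{j+\alpha}$ bound for $u=\rho-\Delta Q$, and then a
$C^{j+2+\alpha}$ bound for $w$. Induction finishes the proof.\qed

\subsection{Proof of Lemma~\ref{lem:trace}}\label{app:trace}
Constants depend only on $n$. By \eqref{eq:moment}, $\av{uW}\le12n$ on
$[t_0-2,t_0+2]$. Thus $z$ is bounded in $L^1(\{1/4<r<1\})$. On radial
functions, the Dirichlet heat semigroup of this annulus is one-dimensional.
It maps $L^1$ to $H^1$ with norm at most $C\sigma^{-3/4}e^{-c\sigma}$, which
is integrable over $\sigma>0$. In the time variable $t/\eps$, write $w$ as
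the Duhamel integral of $-z$ plus a bounded caloric function equal to one at
$r=1$. This gives $\|w(t)\|_{H^1(1/2,1)}\le C$ for $t_0-1\le t\le t_0+2$.
Consequently $w\ge1/2$ on $(r_0,1)$ for some $r_0=r_0(n)\in[1/2,1)$.

From now on, spatial norms refer to $(r_0,1)$. Double integrals refer to
$(r_0,1)\times(t_0-1,t_0+2)$ with the measure $r^{n-1}\dd r\dd t$. We have
\[
 \|w_r\|_2+\|v_r\|_2\le C,\qquad\|\psi\|_{H^1}^2+\|v\|_{H^1}^2\le CG .
\]
The function $\zeta=z-Z=wy+U\psi$ satisfies
\[
 y_t=\Delta\zeta,\qquad\zeta_r(1)=0,\qquad\eps\psi_t=\Delta\psi-\zeta .
\]
Let $\chi=\chi_0(t)(r-r_0)/(1-r_0)$, where $0\le\chi_0\le1$ is smooth,
supported in $(t_0-1,t_0+2)$, and equal to one on $[t_0,t_0+1]$. Set
\[
 N_1=\iint\chi^{10}y_r^2,\qquad N_0=\iint\chi^8y^2,\qquad
 \Gamma=\int_{t_0-1}^{t_0+2}G,\qquad N=N_1+N_0+\Gamma .
\]
One-dimensional interpolation and $\zeta_r=wy_r+w_ry+(U\psi)_r$ give
\begin{equation}\label{eq:sup}
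 \int\|\chi^5y\|_\infty^2\dd t\le CN_0^{1/2}N^{1/2},\qquad
 \iint\chi^{10}\zeta_r^2\le CN .
\end{equation}

Testing $y_t=\Delta\zeta$ with $\chi^{10}y$, we find
\begin{align*}
 \iint\chi^{10}wy_r^2
 &=\iint\Big[5\chi^9\chi_ty^2-10\chi^9\chi_ry\zeta_r
   -\chi^{10}y_r\big(w_ry+(U\psi)_r\big)\Big]\\
 &\le C\big(N_0^{1/4}N^{3/4}+\Gamma^{1/2}N^{1/2}\big).
\end{align*}
Hence $N\le C(N_0+\Gamma)$.

Next put $\eta=(1-r)^2\chi^6$. The identity
$\int\chi^8y^2\dd r=\int(1-r)(\chi^8y^2)_r\dd r$ gives
\[
 N_0\le C\Big(\iint\eta y^2\Big)^{1/2}N^{1/2}.
\]
The weight $\eta$ vanishes on the whole boundary of the cylinder, and
$\eta+|\eta_r|+|\eta_t|\le C\chi^5$. Multiply the second equation in
\eqref{eq:hv} by $\eta y$, integrate by parts in space and time, and use
$y_t=\Delta\zeta$:
\[
 \iint\eta y^2=\iint\Big[-(\eta y)_rv_r
 +\eta y\Big(\frac{2W_r}W+v_r\Big)v_r
 +\eps\eta_tyv-\eps(\eta v)_r\zeta_r\Big].
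\]
By \eqref{eq:sup}, each term is at most $CN^{1/2}\Gamma^{1/2}$. Combining
these estimates gives $N\le C(N^{3/4}\Gamma^{1/4}+\Gamma)$, so
$N\le C\Gamma$. By \eqref{eq:sup} again,
$\int_{t_0}^{t_0+1}y(1,t)^2\dd t\le C\Gamma$.

Finally, $\tilde\psi=\chi^4\psi$ vanishes on the boundary of the cylinder
and satisfies
\[
 \iint|\eps\tilde\psi_t-\Delta\tilde\psi|^2\le C(N_0+\Gamma)\le C\Gamma .
\]
The cross term on the left integrates to zero, so
$\iint|\Delta\tilde\psi|^2\le C\Gamma$. The trace inequality gives
$\int_{t_0}^{t_0+1}J^2\le C\Gamma$. The bound for $\beta'$ follows from
\eqref{eq:beta}.\qed

\end{document}
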